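\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cET}{\cE^{1,T}}
\newcommand{\cES}{\cE^{1,S}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\NA}{\mathrm{na}}
\newcommand{\refe}{\mathrm{ref}}
\newcommand{\dd}{\mathrm{d}_1}
\newcommand{\dna}{\mathrm{d}_{1,\NA}}
\newcommand{\ddc}{dd^c}
\newcommand{\hK}{\widehat{\mathrm{K}}}
\newcommand{\en}{\mathrm{E}}
\newcommand{\ff}{\mathrm{F}}
\newcommand{\ent}{\mathrm{H}}
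\newcommand{\ii}{\mathrm{I}}
\newcommand{\jj}{\mathrm{J}}
\newcommand{\mab}{\mathrm{M}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title[A short proof of the weighted YTD correspondence]{A short proof of the
Yau--Tian--Donaldson correspondence for weighted extremal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boucksom and Jonsson that
$\hK$-polystability characterizes the existence of constant scalar curvature
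K\"ahler metrics, and more generally of weighted extremal metrics with a given
compact group of symmetries. The slope formula for the entropy is obtained by
solving the complex Monge--Amp\`ere equation for explicit measures that
concentrate near divisorial valuations. The solutions are controlled through the
convexity of circle means of subharmonic functions. We use neither
non-Archimedean Monge--Amp\`ere equations nor the regularity of envelopes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Consider a polarized complex projective manifold $(X,L)$ of dimension $n$. A
correspondence of Yau--Tian--Donaldson (YTD) type is an algebro-geometric
criterion for $c_1(L)$ to contain a canonical K\"ahler metric. Boucksom and
Jonsson~\cite{BJ25} obtained one for constant scalar curvature K\"ahler (cscK)
metrics and for Lahdili's weighted extremal metrics~\cite{Lah19}, by testing
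stability on the completion of the space of test configurations. This paper
gives a simpler proof of their theorem in its full generality.

The data are a compact torus $T\subset\Aut(X,L)$ with moment polytope $P$, a
compact group $S\subset\Aut(X,L)$ that contains and centralizes $T$, and two
weights $v,w\in C^\infty(P,\R_{>0})$. Let $G$ be the identity component of the
centralizer of $S$ in $\Aut(X,L)$. Let $(\cES_\NA,\dna)$ be the space of
$S$-invariant non-Archimedean potentials of finite energy,
$\cP_\R^S\subset\cES_\NA$ the subset of real product test configurations, and
$\mab_\NA$ the relative weighted non-Archimedean Mabuchi functional. These
objects are recalled in \S\ref{sec:NA}, \S\ref{sec:prod} and \S\ref{sec:limits},
respectively.

\begin{thmA}[Boucksom--Jonsson]
For log-concave $v$, the next three statements are equivalent.
\begin{itemize}
\item[(i)] The class $c_1(L)$ contains an $S$-invariant $(v,w)$-weighted
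extremal metric.
\item[(ii)] We have $\mab_\NA(\f)\ge0$ for all $\f\in\cES_\NA$, and equality
forces $\f\in\cP_\R^S$.
\item[(iii)] The group $G$ is reductive, and for some $\sigma>0$ we have
$\mab_\NA(\f)\ge\sigma\,\dna(\f,\cP_\R^S)$ for all $\f\in\cES_\NA$.
\end{itemize}
\end{thmA}

This is~\cite[Theorem~B]{BJ25}, where (ii) and (iii) are called
$S$-equivariant relative weighted $\hK$-polystability and its uniform version.
The choice $S=T=\{e\}$, $v=w=1$ gives the statement for cscK
metrics~\cite[Theorem~A]{BJ25}.

The link between (i) and the other two conditions is a slope formula for the
relative weighted Mabuchi functional $\mab$ on the space $\cET$ of $T$-invariant
metrics of finite energy. It is also due to Boucksom and Jonsson.

\begin{thmB}
Let $\{\phi_t\}_{t\ge0}$ be a geodesic ray in $\cET$, with $\phi_0$ smooth and
positively curved. Then
$$
\lim_{t\to\infty}t^{-1}\mab(\phi_t)=
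\begin{cases}
\mab_\NA(\f)&\text{if $\{\phi_t\}$ is the maximal ray directed by
$\f\in\cET_\NA$},\\
+\infty&\text{if $\{\phi_t\}$ is not maximal}.
\end{cases}
$$
\end{thmB}

Without weights, the second case and the inequality $\ge$ in the first were
proved by C.~Li~\cite{Li22}. The difficulty lies in the inequality $\le$, which
he conjectured.

\medskip\noindent\textbf{Outline of proofs}.
Since $\mab$ is convex along geodesics, the inequality $\le$ follows once we
find metrics $u_t$, at distance $o(t)$ from $\phi_t$, whose entropy grows no
faster than the non-Archimedean entropy of $\f$ predicts. We produce them by
prescribing their Monge--Amp\`ere measures.

A divisorial valuation $x$ comes from a component $E$ of the central fiber of a
test configuration. A coordinate chart at a general point of $E$ meets the fiber
at time $t$ in an open subset of $X$ whose volume is about $e^{-tA_X(x)}$, where
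$A_X$ is the log discrepancy. This set carries a probability measure of entropy
at most $tA_X(x)+O(1)$. We take a convex combination $\mu_t$ of such measures,
with coefficients read off from $\f$, and solve $\MA_v(u_t)=\mu_t$. The entropy
bound then holds by construction.

It remains to locate $u_t$. It maximizes the concave functional
$u\mapsto\en_v(u)-\int u\,\mu_t$, and every almost maximizer is close to it. So
we only need a sharp upper bound for the maximum. This comes from a classical
fact: the circle means of a subharmonic function are convex in the logarithm of
the radius, with limiting slope the Lelong number. The whole argument occupies
\S\S\ref{sec:tubes}--\ref{sec:upper}.

To deduce Theorem~A we shorten the group theory as well. For
(ii)$\Rightarrow$(i) we enlarge $S$ by a maximal compact torus of $G$, after
which only this torus matters. The other two implications use just the polar
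decomposition of $G$. Tits buildings, and the invariance of $\mab$ under
unipotent groups, are not needed.

\medskip\noindent\textbf{Comparison to earlier work}.
We know of three other routes to the inequality $\le$. In~\cite{BJ25} it is
reduced to envelopes of piecewise linear functions by solving a weighted
non-Archimedean Monge--Amp\`ere equation. Envelopes are then treated with
augmented base loci and the estimate of Berman--Demailly and Di Nezza--Trapani.
Darvas and Zhang~\cite{DZ25,DZ26} work without weights. They regularize the
entropy through Aubin--Yau equations, establish a variational formula and a
continuity theorem for the slope of the regularized entropy, and then remove the
regularization. Their proof is the closest to ours in spirit, since it also
solves an auxiliary complex Monge--Amp\`ere equation at each time. Finally,
Trusiani~\cite{Tru26} uses special Fujita approximations to show that the
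non-Archimedean entropy can be approximated along test configurations. That
statement is stronger than Theorem~B, and we do not recover it. None of these
ingredients enters our proof.

What appears to be new here is Proposition~\ref{prop:key} and its use in
\S\ref{sec:upper}. Several surrounding ideas are borrowed. The variational
framework is that of~\cite{DR17,BBJ21,Li22}. Viewing the Mabuchi functional as a
free energy of measures, and its non-Archimedean version as a $\Gamma$-limit
along measures that concentrate near valuations, is Berman's point of
view~\cite{Ber21}. Pushing a measure to a dual complex goes back
to~\cite{Li22,BJ23}, and the control of almost maximizers to~\cite{BBGZ13}. The
lower bound in \S\ref{sec:lower} is Li's argument. Section~\ref{sec:limits}
condenses \cite[\S\S5--6]{BJ25}, which builds on~\cite{BHJ19,HL23}.
Lemmas~\ref{lem:orbit} and~\ref{lem:dich} follow~\cite[\S2]{BJ25}, and our use
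of the continuity path is that of Chen--Cheng~\cite{CC21}, as adapted
in~\cite[Appendix~B]{BJ25}. We prove all of these steps, and quote no result
of~\cite{BJ25}. As in that paper, we do quote the weighted Chen--Cheng
estimates and the convexity and uniqueness theorems for weighted extremal
metrics.

\medskip\noindent\textbf{Organization}.
The background we rely on is stated in \S\ref{sec:prelim}. In
\S\ref{sec:limits} we compute the slopes of the energy terms. Theorem~B is
proved in \S\ref{sec:entropy}, and Theorem~A in \S\ref{sec:stab}.

\section{Preliminaries}\label{sec:prelim}

This section lists the results from pluripotential theory that we use, and draws
a few elementary consequences.

\subsection{Notation}

Metrics on line bundles are written additively, and
$\ddc=\frac{i}{2\pi}\partial\bar\partial$. The curvature of a metric $\phi$ on
$L$ is $\om_\phi=\ddc\phi$, and $\cH$ is the set of smooth metrics with
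$\om_\phi>0$. A group in superscript denotes invariant elements. We fix
$\phi_\refe\in\cH^T$ and identify a metric $\phi$ with the function
$\phi-\phi_\refe$, so that $\phi_\refe=0$. We also fix a $T$-invariant volume
form $\mu_\refe$ of mass one. Unless otherwise indicated, constants $C$ depend
only on these choices and on the weights.

A path of metrics $\{\phi_t\}$ corresponds to the $S^1$-invariant metric
$\Phi(\cdot,z)=\phi_{-\log|z|^2}$ over an annulus in $\C^\times$. The path is
\emph{psh} if $\Phi$ is plurisubharmonic.

\subsection{Metrics of finite energy}

The completion of $\cH$ for the Darvas metric $\dd$ is the space $\cE^1$ of psh
metrics of finite energy~\cite{Dar15}. Any two points are joined by a unique psh
geodesic, and ``geodesic'' always refers to these. The function
$t\mapsto\dd(\phi_t,\p_t)$ is convex for any two
geodesics~\cite[Proposition~5.1]{BDL17}, so pointwise limits of geodesics are
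geodesics. Geodesics with $S$-invariant endpoints are $S$-invariant. Averaging a
decreasing approximation shows that $\cH^S$ is dense in $\cES$.

Set $\MA(\phi)=\om_\phi^n/(L^n)$ and
$\ii(\phi,\p)=\int(\phi-\p)(\MA(\p)-\MA(\phi))\ge0$. The functional $\ii$
satisfies the triangle inequality up to a constant
factor~\cite[Theorem~1.8]{BBEGZ19}. By~\cite{Dar15},
\begin{gather}
\ii(\phi,\p)\le\int|\phi-\p|\,(\MA(\phi)+\MA(\p))\le C\dd(\phi,\p),
\label{equ:Id}\\
\dd(\phi,\p)\le\int(\p-\phi)\MA(\phi)\quad\text{if }\phi\le\p.\label{equ:dmono}
\end{gather}
With $\alpha=2^{-n}$ we also have~\cite[Appendix~A]{BBJ21}
\begin{equation}\label{equ:CS}
\Big|\int(\phi-\p)(\MA(\tau)-\MA(\tau'))\Big|\le C\,\ii(\phi,\p)^\alpha
R^{1-\alpha},
\end{equation}
where $R$ is the maximum of $\ii(\cdot,0)$ at $\phi,\p,\tau,\tau'$.

\begin{lem}\label{lem:basic}
Let $\phi,\p,\tau\in\cE^1$.
\begin{itemize}
\item[(i)] $\int|\phi-\p|\MA(\tau)\le C\dd(\phi,\p)^\alpha
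\big(\dd(\phi,0)+\dd(\p,0)+\ii(\tau,0)\big)^{1-\alpha}$.
\item[(ii)] If $\sup\phi=\sup\p$, then
$\dd(\phi,\p)\le C+C\,\ii(\phi,\p)^\alpha
\big(\ii(\phi,\p)+\ii(\phi,0)\big)^{1-\alpha}$.
\end{itemize}
\end{lem}

\begin{proof}
Set $\theta=\max\{\phi,\p\}$. By locality of $\MA$ we have
$\ii(\phi,\theta)+\ii(\theta,\p)=\ii(\phi,\p)$. Use~\eqref{equ:CS} to compare
$\int(\theta-\phi)\MA(\tau)$ with $\int(\theta-\phi)\MA(\phi)$. The latter is at
most $C\dd(\phi,\p)$ by~\eqref{equ:Id}. The same holds with $\phi$ and $\p$
exchanged, and adding the two bounds gives (i).

In (ii) we have $\int(\theta-\phi)\MA(0)\le\sup\phi-\int\phi\MA(0)\le C$. So
\eqref{equ:dmono} and~\eqref{equ:CS} bound $\dd(\phi,\theta)$ by the right-hand
side of (ii), and likewise $\dd(\p,\theta)$.
\end{proof}

\subsection{Weighted functionals}\label{sec:weighted}

Each $\phi\in\cH^T$ has a moment map $m_\phi\colon X\to P$. After scaling $v$,
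the measure $\MA_v(\phi)=v(m_\phi)\om_\phi^n$ has mass one. It is the
differential of a functional $\en_v$ with $\en_v(0)=0$. The following facts are
in~\cite[\S2]{BWN14}; see also~\cite{HL23} and~\cite[\S6]{AJL23}.
\begin{itemize}
\item[(W1)] Both $\MA_v$ and $\en_v$ extend continuously to $\cET$, measures
being given the weak topology. We have $C^{-1}\MA\le\MA_v\le C\MA$. The
functional $\en_v$ is increasing, and affine along geodesics.
\item[(W2)] Every $T$-invariant probability measure with bounded density equals
$\MA_v(u)$ for some $u\in\cET$.
\item[(W3)] For $\phi,\p\in\cH^T$, $f\in C^\infty(X)$ and
$\phi_s=(1-s)\phi+s\p$,
$$
\int f\,(\MA_v(\phi)-\MA_v(\p))=n\int_0^1ds\int v(m_{\phi_s})\,
df\wedge d^c(\p-\phi)\wedge\om_{\phi_s}^{n-1}.
$$
\end{itemize}
In (W3) the function $f$ need not be invariant, since averaging it over $T$
changes neither side. We set
\begin{equation}\label{equ:J}
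\jj_v(\p,\phi)=\Big(\en_v(\phi)-\int\phi\MA_v(\phi)\Big)
-\Big(\en_v(\p)-\int\p\MA_v(\phi)\Big).
\end{equation}

Regard $\kappa=\log\mu_\refe$ as a metric on $K_X$, with moment map $m_\kappa$.
For an affine function $\ell$ on $P$, the operator
\begin{equation}\label{equ:Gamma}
\Gamma(\phi)=n\,v(m_\phi)\,\ddc\kappa\wedge\om_\phi^{n-1}
+\big(\langle v'(m_\phi),m_\kappa\rangle+(vw\ell)(m_\phi)\big)\om_\phi^n
\end{equation}
is the differential of a functional $\ff$ on $\cH^T$ with $\ff(0)=0$. The
\emph{relative weighted Mabuchi functional} is
$$
\mab=\ent_v+\ff,\qquad\ent_v(\phi)=\Ent(\MA_v(\phi))\ge0.
$$
Here $\Ent$ is the entropy relative to $\mu_\refe$, and $\ell$ is chosen so that
$\mab$ is invariant under $T_\C$ and under the addition of constants. The
\emph{weighted extremal metrics} are the critical points of $\mab$ in
$\cH^T$~\cite{Lah19}. Changing $\phi_\refe$ changes $\mab$ by a constant. We
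recall that
\begin{equation}\label{equ:Jensen}
\int f\,\mu\le\Ent(\mu)+\log\int e^f\mu_\refe
\end{equation}
for every probability measure $\mu$ and every $f\in L^1(\mu)$.

\begin{lem}\label{lem:est}
The functional $\ff$ extends continuously to $\cET$, and the following hold for
$\phi,\p\in\cET$.
\begin{itemize}
\item[(i)] $C^{-1}\ii(\phi,\p)\le\jj_v(\p,\phi)\le C\,\ii(\phi,\p)$.
\item[(ii)] If $f\in C^\infty(X)$ and $-\eta\le\ddc f\le\eta$ for a K\"ahler
form $\eta$, then
$$
\Big|\int f\,(\MA_v(\phi)-\MA_v(\p))\Big|^2\le
C\sup|f|\,([\eta]\cdot L^{n-1})\,\ii(\phi,\p).
$$
\item[(iii)] $|\ff(\phi)-\ff(\p)|\le C\dd(\phi,\p)^\alpha
(\dd(\phi,0)+\dd(\p,0))^{1-\alpha}$, and likewise for $\en_v$.
\end{itemize}
\end{lem}

\begin{proof}
By (W1) and Lemma~\ref{lem:basic}(i), the pairing $\int\p\MA_v(\phi)$ is
continuous in $(\phi,\p)$. So it is enough to treat $\phi,\p\in\cH^T$. Set
$g=\p-\phi$. By (W3),
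$$
\jj_v(\p,\phi)=n\int_0^1(1-s)\,ds\int v(m_{\phi_s})\,dg\wedge d^cg\wedge
\om_{\phi_s}^{n-1}.
$$
Expanding $\om_{\phi_s}^{n-1}$ shows that this is comparable to
$\sum_k\int dg\wedge d^cg\wedge\om_\phi^k\wedge\om_\p^{n-1-k}
=(L^n)\,\ii(\phi,\p)$, which proves (i). For (ii), apply the Cauchy--Schwarz
inequality in (W3), and note that
$$
\int df\wedge d^cf\wedge\om_{\phi_s}^{n-1}
=-\int f\,\ddc f\wedge\om_{\phi_s}^{n-1}\le\sup|f|\,([\eta]\cdot L^{n-1}).
$$
For (iii), write $\ff(\p)-\ff(\phi)=\int_0^1ds\int g\,\Gamma(\phi_s)$.
By~\eqref{equ:Gamma} we have $|\Gamma(\phi_s)|\le C\MA(\phi_s/2)$. By (i),
$\en_v$ is concave, so $\ii(\cdot,0)$ is comparable to the convex function
$\jj_v(\cdot,0)$. Hence $\ii(\phi_s/2,0)\le C(\ii(\phi,0)+\ii(\p,0))$, and
Lemma~\ref{lem:basic}(i) applies. The same proof works for $\en_v$.
\end{proof}

The formula $\mab=\ent_v+\ff$ now makes sense on $\cET$. It defines the largest
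lower semicontinuous extension of $\mab$ from $\cH^T$, and this extension is
convex along geodesics~\cite[Theorem~6.1]{AJL23}. By (W1),
\begin{equation}\label{equ:entcomp}
\Ent(\MA(\phi))\le C(\ent_v(\phi)+1).
\end{equation}
Thus a bounded subset of $\cET$ on which $\mab$ is bounded above has bounded
entropy, and is relatively compact by~\cite[Theorem~2.17]{BBEGZ19}. This gives
the usual way to construct rays.

\begin{lem}\label{lem:ray}
Let $\phi_0\in\cH^S$, $u_j\in\cES$ and $t_j\to\infty$. Assume that
$\dd(u_j,\phi_0)=O(t_j)$ and $\mab(u_j)\le ct_j+o(t_j)$ for some $c\in\R$. Let
$\{\p^j_t\}_{0\le t\le t_j}$ be the geodesic from $\phi_0$ to $u_j$. Then a
subsequence converges, for every $t$, to a geodesic ray $\{\p_t\}$ in $\cES$
with $\mab(\p_t)\le\mab(\phi_0)+ct$.
\end{lem}

\begin{proof}
For fixed $t$, convexity gives $\limsup_j\mab(\p^j_t)\le\mab(\phi_0)+ct$, so the
$\p^j_t$ lie in a compact set. The paths are uniformly Lipschitz. We conclude by
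the Arzel\`a--Ascoli theorem and lower semicontinuity.
\end{proof}

\subsection{Non-Archimedean potentials}\label{sec:NA}

Let $X_\NA$ be the Berkovich space of semivaluations $x$ on $X$. For a section
$s$ of $mL$ put $\log|s|(x)=-x(s)$. The set $\cH_\NA$ consists of the functions
\begin{equation}\label{equ:FS}
\chi=m^{-1}\max_j\,(\log|s_j|+c_j),
\end{equation}
where the $s_j\in H^0(X,mL)$ have no common zero and $c_j\in\Q$. It is in
bijection with the set of normal ample test configurations. Its completion for
the metric $\dna$ is the space $\cE^1_\NA$ of potentials of finite
energy~\cite{BJ21,BJ22}.

Throughout, $\cX$ denotes a smooth projective test configuration that dominates
$X\times\P^1$, and whose central fiber $\cX_0=\sum_Eb_EE$ has simple normal
crossing support. The projections are $\pi\colon\cX\to X$ and
$z\colon\cX\to\P^1$, and $\pi$ identifies each fiber $\cX_z$, $z\ne0$, with $X$.
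Restricting $b_E^{-1}\ord_E$ to $\C(X)$ gives a divisorial valuation $x_E$. If
$k_E$ is the coefficient of $E$ in $K_{\cX/X\times\P^1}$, then the log
discrepancy of $x_E$ satisfies~\cite[\S4]{BHJ17}
\begin{equation}\label{equ:A}
b_EA_X(x_E)=k_E+1-b_E.
\end{equation}

Let $\hat x$ be the Gauss extension of $x\in X_\NA$, and set
$\la_E(x)=b_E\,\hat x(E)$. These functions are continuous and nonnegative, and
their sum is $\hat x(z)=1$. For a function $f$ on $X_\NA$ that is finite at the
$x_E$, put
$$
f_\cX=\sum_Ef(x_E)\la_E.
$$
We say that $f$ is \emph{determined on $\cX$} if $f=f_\cX$. It is then
determined on every higher $\cX$ as well. The functions determined on some $\cX$
contain $\cH_\NA$ and are dense in $C^0(X_\NA)$~\cite{BJ22}. The net
$A_\cX:=(A_X)_\cX$ increases to $A_X$~\cite[Appendix~A]{BJ23}. Finally,
\begin{equation}\label{equ:interp}
\p\le\p_\cX\quad\text{for all }\p\in\cH_\NA.
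\end{equation}
Indeed, for a nonzero section $s$ the divisor of $\pi^\star s$ dominates
$\sum_E\ord_E(\pi^\star s)E$, so $\log|s|\le(\log|s|)_\cX$. Now take the maximum
in~\eqref{equ:FS}.

\subsection{Maximal rays}\label{sec:maxray}

A psh ray $\{\p_t\}$ in $\cE^1$ with $\sup\p_t=O(t)$ as $t\to\infty$, for
instance a geodesic ray, has a non-Archimedean limit $\p_\NA$. If $\Psi$ is
bounded above, then $-b_E\,\p_\NA(x_E)$ is the generic Lelong number of $\Psi$
along $E$, normalized to be $1$ for $\log|y_E|^2$, with $y_E$ a local equation
of $E$. Adding $ct$ to the ray adds $c$ to $\p_\NA$. We use the following
results.
\begin{itemize}
\item[(R1)] If $\{\p_t\}$ is a geodesic ray, then $\p_\NA\in\cE^1_\NA$. Given
$\f\in\cE^1_\NA$ and $\phi_0\in\cH$, there is a geodesic ray $\{\phi_t\}$ from
$\phi_0$ with $\phi_\NA=\f$ that dominates every geodesic ray with
$\p_0\le\phi_0$ and $\p_\NA\le\f$~\cite[\S6]{BBJ21}. It is called the
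\emph{maximal ray directed by $\f$}. Changing $\phi_0$ changes it by a uniformly
bounded amount. If $\phi_0\in\cH^S$, it is $S$-invariant exactly when $\f$ is.
\item[(R2)] For maximal rays directed by $\f$ and $\f'$ we have
$t^{-1}\dd(\phi_t,\phi'_t)\to\dna(\f,\f')$~\cite[Theorem~B]{Reb23}.
\item[(R3)] A geodesic ray from a point of $\cH$ along which the usual Mabuchi
functional has finite slope is maximal~\cite[Theorem~1.2]{Li22}.
\item[(R4)] Every $\f\in\cET_\NA$ is the limit, pointwise and for $\dna$, of a
decreasing sequence in $\cH^T_\NA$. Indeed, the approximants
of~\cite[Lemma~5.7 and \S6]{BBJ21} are built from the multiplier ideals of the
maximal ray, and so inherit its invariance.
\end{itemize}

The ample test configuration of $\chi\in\cH^T_\NA$ is $T$-equivariant. So we may
assume in~\eqref{equ:FS} that $mL$ is very ample, that $(s_j)$ is a basis of
$T$-eigensections, and that $c_j\in\Z$. We fix such a presentation and set
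\begin{equation}\label{equ:smoothray}
\chi_t=m^{-1}\log\sum_j|s_j|^2e^{c_jt}\in\cH^T.
\end{equation}
This psh ray has limit $\chi$. It extends to a smooth metric on a
$T$-equivariant semiample test configuration $(\cX,\cL)$ representing $\chi$. It
differs from the maximal ray directed by $\chi$ by a uniformly bounded
amount~\cite[Proposition~2.7]{Ber16}. For elements $\chi,\p$ of $\cH^T_\NA$, the
symbols $\chi_t,\p_t$ always denote the rays~\eqref{equ:smoothray}.

\section{Non-Archimedean limits of energies and measures}\label{sec:limits}

Here we define $\mab_\NA$ and compute all the slopes in Theorem~B except that of
the entropy.

Let $\chi\in\cH^T_\NA$, and let $\Phi$ be the smooth metric on $(\cX,\cL)$ given
by~\eqref{equ:smoothray}. The formulas for $\MA_v$ and $\Gamma$, applied to
$\Phi$ and to $\pi^\star\kappa$, define smooth $(n,n)$-forms $\MA_v(\Phi)$ and
$\Gamma(\Phi)$ on the total space. They restrict on the fibers to
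$\MA_v(\chi_t)$ and $\Gamma(\chi_t)$. Set
$$
\MA_{v,\NA}(\chi)=\sum_Eb_E\Big(\int_E\MA_v(\Phi)\Big)\delta_{x_E},\qquad
\Gamma_\NA(\chi)=\sum_Eb_E\Big(\int_E\Gamma(\Phi)\Big)\delta_{x_E}.
$$
These measures are algebraic in nature. The number $\int_E\MA_v(\Phi)$ is the
integral $\deg_v(\cL|_E)$ of $v$ against the Duistermaat--Heckman measure of
$(E,\cL|_E)$. Likewise $\int_E\Gamma(\Phi)$ is the sum of
$\deg_{vw\ell}(\cL|_E)$ and the derivative of $\deg_v(\cL|_E)$ in the direction
$\pi^\star K_X$. The corresponding energies are
$$
\en_{v,\NA}(\chi)=\int_0^1ds\int\chi\MA_{v,\NA}(s\chi),\qquad
\ff_\NA(\chi)=\int_0^1ds\int\chi\,\Gamma_\NA(s\chi),
$$
where $s\chi$ is represented by the metric $s\Phi+(1-s)\pi^\star\phi_\refe$.

\begin{defi}
Let $f$ be determined on $\cX$. A ray $\{f_t\}$ in $C^\infty(X)$ is
\emph{adapted to $f$} if the function it defines on $\{0<|z|\le1\}\subset\cX$ is
smooth, and differs from $-\sum_Eb_Ef(x_E)\log|y_E|^2$ by a smooth function near
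each point of $\cX_0$.
\end{defi}

Adapted rays are obtained by choosing $S^1$-invariant metrics on the bundles
$\cO(E)$, and they stay adapted on higher test configurations. The ray
$\{\chi_t\}$ is adapted to $\chi$.

\begin{prop}\label{prop:limits}
The maps $\en_{v,\NA}$, $\ff_\NA$ and $\MA_{v,\NA}$ extend uniquely to
continuous maps on $\cET_\NA$, the last one with values in probability measures.
If $\{\phi_t\}$ is the maximal ray from $0$ directed by $\f\in\cET_\NA$, and
$\{f_t\}$ is adapted to $f$, then
$$
\frac{\en_v(\phi_t)}{t}\to\en_{v,\NA}(\f),\qquad
\frac{\ff(\phi_t)}{t}\to\ff_\NA(\f),\qquad
\frac1t\int f_t\MA_v(\phi_t)\to\int f\MA_{v,\NA}(\f).
$$
The same limits hold along $\{\chi_t\}$ when $\f=\chi\in\cH^T_\NA$.
\end{prop}

As in~\cite{BJ25}, one then defines on $\cET_\NA$
$$
\mab_\NA=\ent_{v,\NA}+\ff_\NA,\qquad
\ent_{v,\NA}(\f)=\int A_X\MA_{v,\NA}(\f)\in[0,+\infty].
$$

\begin{lem}\label{lem:fiber}
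Let $\{f_t\}$ be adapted to $f$ on $\cX$. Then $\sup|f_t|=O(t)$, and for each
smooth $(n,n)$-form $\Theta$ near $\cX_0$ we have, with $z=e^{-t/2}$,
$$
\lim_{t\to\infty}t^{-1}\int_{\cX_z}f_t\,\Theta=\sum_Eb_Ef(x_E)\int_E\Theta.
$$
\end{lem}

\begin{proof}
Locally $\sum_Eb_E\log|y_E|^2=-t+O(1)$, and each term is bounded above. Hence
$f_t=O(t)$ everywhere, and $f_t=tf(x_E)+O(1)$ near any point lying on the single
component $E$. The measures $\Theta\wedge[\cX_z]$ converge weakly to
$\sum_Eb_E\,\Theta\wedge[E]$. Their total variations are dominated by
$\eta^n\wedge[\cX_z]$ for some K\"ahler form $\eta$ on $\cX$, and the limit of
the latter measures does not charge the intersections $E\cap E'$. Cutting off a
small neighborhood of these intersections therefore has an arbitrarily small
effect, and the formula follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
We start with the ray $\{\chi_t\}$. Since
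$\ff(\chi_t)=\int_0^1ds\int\chi_t\,\Gamma(s\chi_t)$, Lemma~\ref{lem:fiber} and
dominated convergence give $t^{-1}\ff(\chi_t)\to\ff_\NA(\chi)$. The same holds
for $\en_v$. For the third limit, pull $\MA_v(\Phi)$ back to a higher test
configuration on which $f$ is determined. Its integral over each new component
vanishes, so Lemma~\ref{lem:fiber} gives the result. Taking $f_t=t$ shows that
$\MA_{v,\NA}(\chi)$ is a probability measure.

Now let $\f\in\cET_\NA$ and $\chi\in\cH^T_\NA$, with $\e=\dna(\chi,\f)\le1$. By
(R2) we have $t^{-1}\dd(\chi_t,\phi_t)\to\e$. Lemma~\ref{lem:est}(iii) gives
$$
\limsup_{t\to\infty}|t^{-1}\ff(\phi_t)-\ff_\NA(\chi)|\le C_\f\,\e^\alpha,
$$
and similarly for $\en_v$. Next, $\ddc f_t$ is the restriction to a fiber of a
smooth form on $\cX$. So $-\eta_t\le\ddc f_t\le\eta_t$, where $\eta_t$ is the
restriction of a fixed K\"ahler form on $\cX$. The class of $\eta_t$ does not
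depend on $t$, and Lemma~\ref{lem:est}(ii) gives
$$
\limsup_{t\to\infty}\Big|t^{-1}\int f_t\MA_v(\phi_t)-\int f\MA_{v,\NA}(\chi)\Big|
\le C_f\,\e^{1/2}.
$$
By (R4) we may let $\chi\to\f$. Thus the three slopes along $\{\phi_t\}$ exist,
and are the limits of the corresponding quantities for $\chi$. Since the
functions $f$ are dense in $C^0(X_\NA)$, the measures $\MA_{v,\NA}(\chi)$
converge weakly. These limits define the required continuous extensions.
\end{proof}

\section{Entropy asymptotics}\label{sec:entropy}

In this section we prove Theorem~B. We take $\phi_0$ as the reference metric, so
that rays start at $0$.

\subsection{Measures concentrating at valuations}\label{sec:tubes}

The next result is the main step. It approximates a divisorial measure by
measures on $X$, with sharp upper bounds on both entropy and energy.

\begin{prop}\label{prop:key}
Let $\nu=\sum_Ea_E\delta_{x_E}$ be a probability measure, where $E$ runs over
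the components of some $\cX_0$. There exist metrics $u_t\in\cET$, $t\ge t_0$,
such that the measures $\mu_t=\MA_v(u_t)$ satisfy:
\begin{itemize}
\item[(i)] $\Ent(\mu_t)\le t\int A_X\,\nu+O(1)$;
\item[(ii)] $t^{-1}\int\chi_t\,\mu_t\to\int\chi\,\nu$ for all
$\chi\in\cH^T_\NA$;
\item[(iii)] $\displaystyle\limsup_{t\to\infty}t^{-1}
\Big(\en_v(u_t)-\int u_t\,\mu_t\Big)\le
\sup_{\chi\in\cH^T_\NA}\Big(\en_{v,\NA}(\chi)-\int\chi\,\nu\Big)$.
\end{itemize}
\end{prop}

The measures are built one component at a time.

\begin{lem}\label{lem:tube}
For each $E$ there are $T$-invariant probability measures $\mu_{E,t}$ on $X$,
$t\ge t_0>0$, and a bounded continuous function $r_E(t)$, with the following
properties.
\begin{itemize}
\item[(a)] The density of $\mu_{E,t}$ with respect to $\mu_\refe$ is continuous
on $X\times[t_0,\infty)$, and is $O(e^{tA_X(x_E)})$.
\item[(b)] For every psh path $\{\p_t\}$ in $\cET$, the function
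$t\mapsto\int\p_t\,\mu_{E,t}+r_E(t)$ is convex.
\item[(c)] If the path is a ray with $\sup\p_t=O(t)$, then
$t^{-1}\int\p_t\,\mu_{E,t}\to\p_\NA(x_E)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $b=b_E$. Near a point of $E$ that lies on no other component, choose
coordinates $(y_0,y')$ with $z=y_0^b$. We may assume that they are defined near
a closed polydisc $\{|y_0|\le r\}\times\overline{\DD}{}^n$, on which
$\pi^\star\om_0=\ddc\rho$ for a smooth function $\rho$. Fix a smooth probability
measure $\gamma$ with compact support in $\DD^n$.

For $y_0\ne0$ the map $\pi(y_0,\cdot)$ is an open embedding of $\DD^n$ into $X$.
Define $\mu_{E,t}$ by pushing $\gamma$ forward under this map, and averaging
over the circle $|y_0|^2=e^{-t/b}$ and over $T$.

The Jacobian of $(\pi,z)$ is a unit times $y_0^{k_E}$, and
$dz=by_0^{b-1}dy_0$. So the Jacobian of $\pi(y_0,\cdot)$ is a unit times
$y_0^{k_E+1-b}$. By~\eqref{equ:A}, its squared modulus is comparable to
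$|z|^{2A_X(x_E)}=e^{-tA_X(x_E)}$. This proves (a).

Given a psh path, the function $U=\Psi+\rho$ is psh on the part of the polydisc
where it is defined. Hence
$$
h(y_0)=\int U(y_0,y')\,\gamma(dy')
$$
is subharmonic. As $\p_t$ is $T$-invariant, the mean of $h$ on the circle
$|y_0|^2=e^{-t/b}$ equals $\int\p_t\,\mu_{E,t}+r_E(t)$, where $r_E(t)$ is the
corresponding mean of $\rho$. This proves (b).

For (c), subtract a multiple of $t$ so that $\Psi$ is bounded above. Then $U$
extends to a psh function across $E=\{y_0=0\}$. By Siu's theorem~\cite{Siu74},
the part of $\ddc U$ carried by $E$ is $c\,[E]$, where $c=-b\,\p_\NA(x_E)$ is
the generic Lelong number. The measure $\ddc h$ is the direct image of
$\ddc U\wedge\gamma$, so it has mass $c$ at the origin. The circle means of $h$
are therefore $(c+o(1))\log|y_0|^2=(\p_\NA(x_E)+o(1))\,t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
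Set $\mu_t=\sum_Ea_E\mu_{E,t}$ and $r=\sum_Ea_Er_E$. By (W2) there is
$u_t\in\cET$ with $\MA_v(u_t)=\mu_t$ and $\sup u_t=0$. Then (i) follows from (a)
and the convexity of entropy, and (ii) follows from (c).

We turn to (iii). There is $\delta>0$ such that $\int e^{-\delta u}\mu_\refe\le
C$ for all psh metrics with $\sup u=0$~\cite{Tia87}. By~\eqref{equ:Jensen} and
(i) we get $\int(-u_t)\mu_t=O(t)$. Hence $\dd(u_t,0)=O(t)$ by~\eqref{equ:dmono}
and (W1), and $\mab(u_t)=O(t)$ by (i) and Lemma~\ref{lem:est}(iii).

Choose $t_j\to\infty$ realizing the $\limsup$ in (iii). By Lemma~\ref{lem:ray},
applied with $T$ in place of $S$, we may assume that the geodesics
$\{\p^j_t\}_{0\le t\le t_j}$ from $0$ to $u_{t_j}$ converge to a geodesic ray
$\{\p_t\}$ in $\cET$. Since $\en_v$ is continuous, and affine along geodesics,
\begin{equation}\label{equ:keyE}
t_j^{-1}\en_v(u_{t_j})\to\en_v(\p_1),\qquad\en_v(\p_t)=t\,\en_v(\p_1).
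\end{equation}

Now consider $g_j(t)=\int\p^j_t\,\mu_t+r(t)$. By (a) and (b) this function is
continuous and convex on $[t_0,t_j]$, and it converges pointwise to
$g(t)=\int\p_t\,\mu_t+r(t)$. For $t_0<t<t_j$, convexity gives
$$
\frac{g_j(t_j)-g_j(t_0)}{t_j-t_0}\ge\frac{g_j(t)-g_j(t_0)}{t-t_0}.
$$
Let $j\to\infty$ and then $t\to\infty$. By (c) we obtain
\begin{equation}\label{equ:keyL}
\liminf_{j\to\infty}t_j^{-1}\int u_{t_j}\,\mu_{t_j}\ge\int\p_\NA\,\nu.
\end{equation}
By~\eqref{equ:keyE} and~\eqref{equ:keyL}, the left-hand side of (iii) is at most
$\en_v(\p_1)-\int\p_\NA\,\nu$.

Finally, let $\chi^k\in\cH^T_\NA$ decrease to $\p_\NA$. By (R1) we have
$\p_t\le\chi^k_t+O(1)$ for each $k$. As $\en_v$ is increasing, this gives
$\en_v(\p_1)\le\en_{v,\NA}(\chi^k)$. Since
$\int\chi^k\,\nu\to\int\p_\NA\,\nu$, (iii) follows.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
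If $\{\phi_t\}$ is the maximal ray from $0$ directed by $\f\in\cET_\NA$, then
$\mab(\phi_t)\le\mab(0)+t\,\mab_\NA(\f)$ for all $t>0$.
\end{prop}

\begin{proof}
Set $\mu=\MA_{v,\NA}(\f)$. We may assume that
$\ent_{v,\NA}(\f)=\int A_X\,\mu$ is finite. Fix $\e>0$, and choose
$\chi\in\cH^T_\NA$ with $\dna(\chi,\f)<\e$. In what follows $C$ does not depend
on $\e$ or $\chi$. By (R2), \eqref{equ:Id} and Lemma~\ref{lem:est}(i), for large
$t$ we have
\begin{equation}\label{equ:close}
\ii(\chi_t,\phi_t)\le C\e t,\qquad\jj_v(\chi_t,\phi_t)\le C\e t.
\end{equation}
For any $\p\in\cH^T_\NA$ we have $\jj_v(\p_t,\phi_t)\ge0$, and so
$\jj_v(\chi_t,\phi_t)-\jj_v(\p_t,\phi_t)\le C\e t$. Expand this
using~\eqref{equ:J}, and take slopes using Proposition~\ref{prop:limits}. The
result is
\begin{equation}\label{equ:almostmax}
\en_{v,\NA}(\p)-\int\p\,\mu\le\en_{v,\NA}(\chi)-\int\chi\,\mu+C\e.
\end{equation}

Choose $\cX$ on which $\chi$ is determined, and set
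$\nu=\sum_E(\int\la_E\,\mu)\,\delta_{x_E}$. This is a probability measure with
$\int f\,\nu=\int f_\cX\,\mu$. Therefore
$$
\int A_X\,\nu\le\ent_{v,\NA}(\f),\qquad\int\chi\,\nu=\int\chi\,\mu,\qquad
\int\p\,\nu\ge\int\p\,\mu,
$$
the last by~\eqref{equ:interp}. In particular, \eqref{equ:almostmax} remains
true with $\nu$ in place of $\mu$.

Let $u_t$ and $\mu_t$ be given by Proposition~\ref{prop:key} for $\nu$. Its
parts (ii) and (iii) yield
$$
\jj_v(\chi_t,u_t)=\Big(\en_v(u_t)-\int u_t\,\mu_t\Big)
-\Big(\en_v(\chi_t)-\int\chi_t\,\mu_t\Big)\le C\e t+o(t).
$$
Combine this with Lemma~\ref{lem:est}(i), \eqref{equ:close} and the
quasi-triangle inequality. Using also part (i), we find for large $t$
$$
\ii(u_t,\phi_t)\le C\e t,\qquad\ent_v(u_t)\le(\ent_{v,\NA}(\f)+\e)\,t.
$$

Now take $\e=1/j$. We obtain times $t_j\to\infty$ and metrics $u^j\in\cET$ with
$\ii(u^j,\phi_{t_j})=o(t_j)$ and $\ent_v(u^j)\le t_j\ent_{v,\NA}(\f)+o(t_j)$.
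Add constants so that $\sup u^j=\sup\phi_{t_j}$. Then
$\dd(u^j,\phi_{t_j})=o(t_j)$ by Lemma~\ref{lem:basic}(ii). By
Lemma~\ref{lem:est}(iii) and Proposition~\ref{prop:limits},
$\ff(u^j)=t_j\ff_\NA(\f)+o(t_j)$. Hence
$$
\mab(u^j)\le t_j\,\mab_\NA(\f)+o(t_j).
$$
The geodesic $\{\p^j_t\}_{0\le t\le t_j}$ from $0$ to $u^j$ satisfies
$\dd(\p^j_t,\phi_t)\le t\,t_j^{-1}\dd(u^j,\phi_{t_j})\to0$, by convexity of
$\dd$. So the ray given by Lemma~\ref{lem:ray} is $\{\phi_t\}$, and that lemma
gives the result.
\end{proof}

\subsection{Proof of Theorem~B}\label{sec:lower}

The limit of $t^{-1}\mab(\phi_t)$ exists in $(-\infty,+\infty]$ by convexity.
Suppose it is finite. Energy terms grow at most linearly along the ray, so
$\ent_v(\phi_t)=O(t)$. By~\eqref{equ:entcomp} the usual Mabuchi functional then
has finite slope, and the ray is maximal by (R3). This settles the second case.

Assume now that the ray is maximal and directed by $\f$. By
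Proposition~\ref{prop:limits}, $t^{-1}\ent_v(\phi_t)$ has a limit. In view of
Proposition~\ref{prop:upper}, it remains to show that this limit is at least
$\ent_{v,\NA}(\f)$.

Fix $\cX$, and let $\{f_t\}$ be adapted to $A_\cX$. By~\eqref{equ:A}, the
measure $e^{f_t}\mu_\refe\wedge|z|^{-2}\,i\,dz\wedge d\bar z$ on $\cX$ has local
density comparable to $\prod_E|y_E|^{-2}$. It becomes integrable near $\cX_0$
after multiplication by $|z|^{2\e}$, for any $\e>0$. In other words,
$\int_0^\infty e^{-\e t}(\int e^{f_t}\mu_\refe)\,dt<\infty$. Hence
$\liminf_tt^{-1}\log\int e^{f_t}\mu_\refe\le0$. By~\eqref{equ:Jensen} and
Proposition~\ref{prop:limits},
$$
\lim_{t\to\infty}t^{-1}\ent_v(\phi_t)\ge
\lim_{t\to\infty}t^{-1}\int f_t\MA_v(\phi_t)=\int A_\cX\MA_{v,\NA}(\f).
$$
The supremum of the right-hand side over $\cX$ is $\ent_{v,\NA}(\f)$, by
monotone convergence for Radon measures.\qed

\section{Stability and proof of the main result}\label{sec:stab}

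We now pass from Theorem~B to Theorem~A. The lemmas below hold for any compact
group $S$ that contains and centralizes $T$, and will also be applied to a group
larger than the given one.

\subsection{Real product test configurations}\label{sec:prod}

Let $\xi$ lie in the Lie algebra of a compact torus $T'\subset\Aut(X,L)$. For
$m$ sufficiently divisible, choose a basis of eigensections
$s_j\in H^0(X,mL)$, of weights $\beta_j$, and set
$$
\f_\xi=m^{-1}\max_j\,(\log|s_j|+\langle\beta_j,\xi\rangle)\in\cE^1_\NA.
$$
These potentials, for all $T'$ and $\xi$, form the set $\cP_\R$, and
$\cP_\R^S=\cP_\R\cap\cES_\NA$. We scale the pairing so that $e^{i\xi}$ maps the
metric $\log|s_j|^2$ to $\log|s_j|^2+\langle\beta_j,\xi\rangle$.

For $\phi\in\cH^{T'}$, the path $\{e^{it\xi}\phi\}$ is a smooth geodesic along
which the usual Mabuchi functional is affine~\cite{Mab87}. It is thus maximal,
by (R3). It equals
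$m^{-1}\max_j(\log|s_j|^2+t\langle\beta_j,\xi\rangle)+O(1)$, so it is directed
by $\f_\xi$. Its initial velocity is the Hamiltonian of $\xi$, which determines
$\xi$, and its speed is the $L^1(\MA(\phi))$-norm of that
Hamiltonian~\cite{Dar15}. Consequently, if a compact group $Q$ fixes $\phi$,
then $\xi\mapsto\dd(e^{i\xi}\phi,\phi)$ is a norm on $\Lie Q$.

\begin{lem}\label{lem:prod}
Every element of $\cP_\R^S$ equals $\f_\xi$ for some $\xi$ in the Lie algebra of
a compact torus that centralizes $S$.
\end{lem}

\begin{proof}
Let $\f=\f_\xi\in\cP_\R^S$ with $\xi\in\Lie T'$, and let $\{\phi_t\}$ be a smooth
maximal ray directed by $\f$. By (R2) and convexity, an automorphism $g$ fixes
$\f$ if and only if $\dd(g\phi_t,\phi_t)\le\dd(g\phi_0,\phi_0)$ for all $t$. So
the stabilizer $B$ of $\f$ is a closed subgroup. It contains $S$ and $T'$.

The Lie group $SB^0$ has finitely many components. By the
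Cartan--Iwasawa--Malcev theorem~\cite[Chapter~XV]{Hoc65}, it has a compact
subgroup $Q$ that contains $S$ and a conjugate of $T'$. Conjugating $\xi$ by an
element of $B$ does not change $\f_\xi$, so we may assume $\xi\in\Lie Q$.

Pick $\phi\in\cH^Q$ and $s\in S$. The maximal rays $\{e^{it\xi}\phi\}$ and
$\{e^{it\Ad_s\xi}\phi\}$ both start at $\phi$ and are directed by $\f$. They
coincide, so $\Ad_s\xi=\xi$. The closure of $\exp(\R\xi)$ is the required torus.
\end{proof}

\begin{lem}\label{lem:orbit}
Assume that $G$ is the complexification of a compact group $G_c$ fixing
$\phi_0\in\cH^S$. Let $\{\phi_t\}$ be the maximal ray from $\phi_0$ directed by
$\f\in\cES_\NA$. Then there is $\xi\in\Lie G_c$ such that
$$
\dna(\f,\f_\xi)=\liminf_{t\to\infty}t^{-1}\dd(\phi_t,G\phi_0)
=\dna(\f,\cP_\R^S).
$$
\end{lem}

\begin{proof}
Call the middle term $a$. By Lemma~\ref{lem:prod}, any element of $\cP_\R^S$
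directs a ray $\{e^{it\zeta}\phi\}$ with $\zeta\in\Lie G$. This ray stays within
distance $\dd(\phi,\phi_0)$ of $G\phi_0$. Hence $a\le\dna(\f,\cP_\R^S)$, by
(R2).

The polar decomposition gives $G\phi_0=e^{i\Lie G_c}\phi_0$. So there are
$t_j\to\infty$ and $\xi_j\in\Lie G_c$ with
$t_j^{-1}\dd(\phi_{t_j},e^{it_j\xi_j}\phi_0)\to a$. By convexity,
$\limsup_j\dd(\phi_t,e^{it\xi_j}\phi_0)\le at$ for every $t$. The case $t=1$
shows that $(\xi_j)$ is bounded. Any limit point $\xi$ satisfies
$\dd(\phi_t,e^{it\xi}\phi_0)\le at$, and so $\dna(\f,\f_\xi)\le a$. Since
$\f_\xi\in\cP_\R^S$, all three quantities are equal.
\end{proof}

\subsection{Coercivity and the continuity path}

If $g\in\Aut(X,L)$ centralizes $T$, then it preserves the differential of
$\mab$. Hence $\mab(g\phi)=\mab(\phi)+\Fut(g)$ on $\cH^T$, and so on $\cET$, for
a continuous real character $\Fut$. This character vanishes on compact
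subgroups, and it vanishes identically if $\mab$ is bounded below.

\begin{lem}\label{lem:dich}
Let $N\subset G$ be a subgroup preserving $\mab$, and let $\phi_0\in\cH^S$. Then
one of the following holds.
\begin{itemize}
\item[(a)] There are $\sigma,C>0$ such that
$\mab\ge\sigma\,\dd(\cdot,N\phi_0)-C$ on $\cES$.
\item[(b)] There is a geodesic ray $\{\phi_t\}$ in $\cES$ from $\phi_0$ such
that $\mab(\phi_t)\le\mab(\phi_0)$ and $\dd(\phi_t,N\phi_0)=t$ for all $t$.
\end{itemize}
\end{lem}

\begin{proof}
If (a) fails, pick $u_j\in\cES$ with $\mab(u_j)<j^{-1}\dd(u_j,N\phi_0)-j$. After
moving $u_j$ by $N$, we may assume that
$t_j:=\dd(u_j,\phi_0)\le\dd(u_j,N\phi_0)+j^{-1}$. As $\mab$ is bounded below on
balls, $t_j\to\infty$. Apply Lemma~\ref{lem:ray} with $c=0$. The triangle
inequality gives $t-j^{-1}\le\dd(\p^j_t,N\phi_0)\le t$, so the limit ray
satisfies (b).
\end{proof}

For $\tau\in\cH^T$ and $s\ge0$, set $\mab_s=\mab+s\,\jj_v(\tau,\cdot)$. By (W3),
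the critical points of $\mab_s$ in $\cH^T$ are the solutions of the weighted
version of Chen's continuity path studied in~\cite{DJL25}. Let $\Sigma$ be the
set of $s>0$ for which a critical point $\phi^s$ exists, and normalize it by
$\sup(\phi^s-\tau)=0$. We use the following known results.
\begin{itemize}
\item[(C1)] The set $\Sigma$ is open and
nonempty~\cite[Corollary~3.4 and Theorem~3.5]{DJL25}.
\item[(C2)] Assume that $v$ is log-concave. If $s$ and $\ent_v(\phi^s)$ stay
bounded, then $\phi^s$ stays in a $C^\infty$-compact subset of $\cH^T$. These
are the weighted Chen--Cheng estimates, see~\cite{DJL24}
and~\cite[Theorem~2.1]{DJL25}.
\item[(C3)] For $s\ge0$, every critical point of $\mab_s$ minimizes $\mab_s$ on
$\cET$. For $s>0$ it is unique up to a constant. This is the consequence of the
geodesic convexity of $\mab$ and the strict geodesic convexity of
$\jj_v(\tau,\cdot)$ modulo constants, see~\cite[Theorem~1, Corollaries~1
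and~4]{Lah23} and~\cite[Theorem~6.1]{AJL23}.
\item[(C4)] Let $\phi_0\in\cH^T$ be weighted extremal. Then the identity
component of the centralizer of $T$ in $\Aut(X,L)$ is the complexification of
its subgroup $Q$ fixing $\phi_0$~\cite[Theorem~B.1]{Lah19}. It acts transitively
on the weighted extremal metrics in $\cH^T$~\cite[Theorem~2]{Lah23}.
\end{itemize}
If $\tau\in\cH^S$, then $\mab_s$ is $S$-invariant, and (C3) gives
\begin{equation}\label{equ:phis}
\phi^s\in\cH^S,\qquad\mab(\phi^s)\le\mab_s(\phi^s)\le\mab_s(\tau)=\mab(\tau).
\end{equation}

\begin{lem}\label{lem:path}
Let $v$ be log-concave and $\tau\in\cH^S$. Suppose that
$\jj_v(\tau,\phi^s)\le a$ for all $s\in\Sigma$. Then there is a weighted
extremal metric $\phi\in\cH^S$ with $\jj_v(\tau,\phi)\le a$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:est}(i) and Lemma~\ref{lem:basic}(ii), the $\phi^s$ are
bounded in $\cE^1$. So $\ff(\phi^s)$ is bounded, and~\eqref{equ:phis} bounds
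$\ent_v(\phi^s)$. Let $s\in\Sigma$ tend to $s_0=\inf\Sigma$. By (C2), a
subsequence converges smoothly to a critical point $\phi\in\cH^S$ of
$\mab_{s_0}$. Since $\Sigma$ is open in $\R_{>0}$, we must have $s_0=0$.
\end{proof}

\subsection{Proof of Theorem~A}

\emph{Proof of} (ii)$\Rightarrow$(i).
Let $K$ be a maximal compact torus of $G$. The compact group $S'=SK$ contains
and centralizes $T$, and $K_\C$ centralizes $S'$. Fix $\tau\in\cH^{S'}$. For
$\xi\in\Lie K$, Theorem~B applied to $\{e^{it\xi}\tau\}$ gives
$\Fut(e^{i\xi})=\mab_\NA(\f_\xi)\ge0$. The same holds for $-\xi$, so $\mab$ is
$K_\C$-invariant.

Apply Lemma~\ref{lem:dich} to $S'$, with $N=K_\C$ and $\phi_0=\tau$. Suppose
that there is a ray as in (b). By Theorem~B it is maximal, and it is directed by
some $\f\in\cE^{1,S'}_\NA$ with $\mab_\NA(\f)\le0$. By (ii) we have
$\f\in\cP_\R^{S'}$. By Lemma~\ref{lem:prod}, $\f=\f_\xi$ with $\xi\in\Lie T'$
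for a compact torus $T'$ that centralizes $S$ and $K$. The maximality of $K$
forces $T'\subset K$. The ray is then $\{e^{it\xi}\tau\}\subset K_\C\tau$, which
contradicts (b).

So (a) holds. By~\eqref{equ:phis}, for each $s\in\Sigma$ there is $g\in K_\C$
with $\dd(g\phi^s,\tau)\le C$, where $C$ does not depend on $s$. Since $\phi^s$
minimizes $\mab_s$ and $\mab(g\phi^s)=\mab(\phi^s)$, we get
$$
\jj_v(\tau,\phi^s)\le\jj_v(\tau,g\phi^s)\le C'.
$$
Lemma~\ref{lem:path} now gives (i).

\smallskip
\emph{Proof of} (i)$\Rightarrow$(iii).
Let $\phi_0\in\cH^S$ be weighted extremal, and let $Q$ be as in (C4). Each
element of $Q_\C$ is uniquely a product $e^{i\xi}q$ with $\xi\in\Lie Q$ and
$q\in Q$. Each weighted extremal metric equals $e^{i\xi}\phi_0$ for a unique
$\xi\in\Lie Q$. Conjugation by $S$ preserves $Q$, so these decompositions are
$S$-equivariant. It follows that $G$ is the complexification of the identity
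component $G_c$ of the centralizer of $S$ in $Q$. In particular $G$ is
reductive. It also follows that the weighted extremal metrics in $\cH^S$ form
the orbit $G\phi_0$. By (C3), $\phi_0$ minimizes $\mab$, so $\mab$ is
$G$-invariant.

We claim that all minimizers $\phi\in\cES$ of $\mab$ lie within a fixed distance
of $G\phi_0$. Choose $\tau_k\in\cH^S$ converging to $\phi$, and consider the
continuity path for $\tau=\tau_k$. We have $\mab_s(\phi^s)\le\mab_s(\phi)$ and
$\mab(\phi)\le\mab(\phi^s)$, hence
$\jj_v(\tau_k,\phi^s)\le\jj_v(\tau_k,\phi)$. Lemma~\ref{lem:path} provides
$\p_k\in G\phi_0$ with $\jj_v(\tau_k,\p_k)\le\jj_v(\tau_k,\phi)\to0$. Thus
$\ii(\p_k,\phi)\to0$. The scalars $\C^\times\subset G$ act on metrics by adding
constants, so we may assume $\sup\p_k=\sup\phi$. Lemma~\ref{lem:basic}(ii) then
gives $\dd(\phi,G\phi_0)\le C$, as claimed.

The claim rules out alternative (b) in Lemma~\ref{lem:dich} for $N=G$, because
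such a ray would consist of minimizers. So
$\mab\ge\sigma\,\dd(\cdot,G\phi_0)-C$ on $\cES$. Take slopes along the maximal
ray from $\phi_0$ directed by $\f\in\cES_\NA$. Theorem~B and
Lemma~\ref{lem:orbit} give $\mab_\NA(\f)\ge\sigma\,\dna(\f,\cP_\R^S)$.

\smallskip
\emph{Proof of} (iii)$\Rightarrow$(ii).
Clearly $\mab_\NA\ge0$ on $\cES_\NA$, and $\mab_\NA(\f)=0$ implies
$\dna(\f,\cP_\R^S)=0$. Choose a maximal compact subgroup $G_c\subset G$ and a
metric $\phi_0\in\cH^{SG_c}$. By Lemma~\ref{lem:orbit} the distance from $\f$ to
$\cP_\R^S$ is attained, so $\f\in\cP_\R^S$.\qed

\begin{rmk}
The log-concavity of $v$ is used only through (C2). Jubert and Pan~\cite{JP26}
have recently removed this assumption from the a priori estimates along the
continuity path.
\end{rmk}

\end{document}
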